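\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\D}{\mathcal{D}}

\title[Singularities of smooth random maps]{Moments and Gaussian fluctuations of the singularities of smooth random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the set of points where the jet of a smooth random map satisfies an arbitrary semialgebraic condition. Examples are cusps, umbilics, inflection points and Thom--Boardman loci. We prove that the Betti numbers and the volume of this set have finite moments of all orders. For stationary Gaussian fields with rapidly decaying kernels, the Betti numbers satisfy a joint central limit theorem, with positive variance whenever the mean density is positive. For Kostlan polynomial maps, we turn the generalized square-root law of Lerario and Stecconi into a law of large numbers, and prove a central limit theorem for the number of isolated singularities of each type.
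\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Results}
Let $V_r$ be the space of tuples $(u_\alpha)_{|\alpha|\le r}$, with $\alpha\in\mathbb{N}_0^d$ and $u_\alpha\in\R^k$, and let $J^r=\R^d\times V_r$. The \emph{$r$-jet} of a smooth ($C^\infty$) map $f:\R^d\to\R^k$ is $j^rf(x)=(x,(\partial^\alpha f(x))_{|\alpha|\le r})$. A semialgebraic set $W\subset J^r$ defines the \emph{singular locus}
\begin{equation}
\Sigma(f)=\{x\in\R^d: j^rf(x)\in W\}.
\end{equation}
We do not assume that $W$ is closed or smooth, and we identify a subset $W$ of $V_r$ with $\R^d\times W$. Level sets, excursion sets, critical points and all Thom--Boardman loci are of this form. Three classical examples with $d=r=2$ are
\begin{equation}\label{eq_ex}
\begin{aligned}
&\text{\emph{cusps} } (k=2): && \det Df=0,\quad Df\,(\nabla\det Df)^\perp=0,\\
&\text{\emph{flexes} } (k=1): && f=0,\quad \nabla^2f(\nabla f^\perp,\nabla f^\perp)=0,\\
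&\text{\emph{umbilics} } (k=1): && \nabla^2 f\in\R\cdot \mathrm{Id}.
\end{aligned}
\end{equation}
In each of these, $W$ has codimension $d$ and the locus is generically discrete. We write $b_i$ for the $i$-th Betti number in rational singular homology, and $b=\sum_i b_i$. For a discrete set, $b=b_0$ is its cardinality.

For random $f$, first moments of general singular loci have been studied in \cite{Ste,LS}. Higher moments and fluctuations are understood for zeros and critical points \cite{GS,AL,AGLS}. Those works resolve the degeneracy of the multi-point Kac--Rice densities by linear interpolation, which uses the special form of the equations $f=0$ and $\nabla f=0$. We settle both questions for arbitrary $W$.

\begin{theorem}\label{th_mom}
Let $f:\R^d\to\R^k$ be a smooth random map. Assume that, on every ball,
\begin{itemize}
\item[(a)] the vectors $(\partial^\alpha f(x))_{|\alpha|\le r+1}$ have densities bounded uniformly in $x$;
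\item[(b)] each $C^s$ norm of $f$ has finite moments of all orders.
\end{itemize}
Let $W\subset J^r$ be semialgebraic, and let $K\subset\R^d$ be compact and semialgebraic. Then
\[
\E\big[b(\Sigma(f)\cap K)^p\big]<\infty,\qquad 1\le p<\infty.
\]
If $W$ has codimension $c\le d$, the $(d-c)$-dimensional Hausdorff measure of $\Sigma(f)\cap K$ also has finite moments of all orders.
\end{theorem}

For a smooth Gaussian field, (b) is automatic, and (a) says that the $(r+1)$-jet is non-degenerate at each point.

Next, let $\xi$ be an $\R^k$-valued white noise on $\R^d$ and consider the stationary Gaussian field
\begin{equation}\label{eq_F}
F=q*\xi,\qquad q:\R^d\to\R^{k\times k}\text{ Schwartz},\qquad \det\int q\neq0.
\end{equation}
The choice $q(x)=(2/\pi)^{d/4}e^{-|x|^2}\mathrm{Id}$ gives the \emph{Bargmann--Fock field}. Put $\Lambda_R=[0,R]^d$ for $R\in\mathbb{N}$.

\begin{theorem}\label{th_clt}
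Let $F$ be as in \eqref{eq_F}, let $W\subset V_r$ be semialgebraic, and let
\[
\mathbf b_R=\big(b_i(\Sigma(F)\cap\Lambda_R)\big)_{0\le i\le d}.
\]
There are a vector $\mu=(\mu_0,\dots,\mu_d)$ and a matrix $\Gamma$ with the following properties.
\begin{itemize}
\item[(i)] $\E\,\mathbf b_R=\mu R^d+O(R^{d-1})$.
\item[(ii)] $R^{-d/2}(\mathbf b_R-\E\,\mathbf b_R)\to\mathcal N(0,\Gamma)$ as $R\to\infty$, in law and with all moments.
\item[(iii)] $a^t\Gamma a>0$ whenever $a\cdot\mu\ne0$. In particular, $\mu_i>0$ implies $\Gamma_{ii}>0$.
\item[(iv)] If, with positive probability, $\Sigma(F)$ has a bounded path component with $b_i>0$, then $\mu_i>0$. If $W$ has codimension $d$, then $\Sigma(F)$ is almost surely locally finite, $\mu_0>0$ and $\Gamma_{00}>0$.
\end{itemize}
\end{theorem}

The vector $\mathbf b_R$ includes the components that reach the boundary of the box. No assumption is made on whether $\Sigma(F)$ percolates.

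\subsection{Random polynomial maps}
A \emph{Kostlan map} $P$ of degree $n$ consists of $k$ independent centered Gaussian homogeneous polynomials on $\R^{d+1}$, each with covariance $(x\cdot y)^n$. For $x\in S^d$ and a linear isometry $E:\R^d\to x^\perp$, consider the chart
\begin{equation}\label{eq_chart}
\phi_{x,E}(y)=\frac{x+Ey/\sqrt n}{|x+Ey/\sqrt n|}.
\end{equation}
Let $W\subset V_r$ be semialgebraic and invariant under the action of $O(d)$ on the variables and under $u\mapsto-u$. We define $\Sigma_n\subset\RP^d$ as the set of points $\pm x$ for which the $r$-jet of $P\circ\phi_{x,E}$ at $0$ lies in $W$. The factor $\sqrt n$ plays no role for dilation invariant conditions such as \eqref{eq_ex}.

For conditions that do not depend on the choice of coordinates, Lerario and Stecconi \cite{LS} proved the \emph{generalized square-root law}: the expected Betti numbers are $O(n^{d/2})$, and have this order under a non-triviality assumption. We show that the normalized Betti numbers converge, and we find the fluctuations when the singularities are isolated.

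\begin{theorem}\label{th_kos}
Let $W$ be as above, and let $\mu,\Gamma$ be given by Theorem \ref{th_clt} for the Bargmann--Fock field. The following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] For every $i$, $\ n^{-d/2}\,b_i(\Sigma_n)\to\mu_i\vol(\RP^d)$ in $L^p$, for all $p<\infty$.
\item[(ii)] If $W$ has codimension $d$, then
\[
\frac{\var(\#\Sigma_n)}{n^{d/2}}\to\Gamma_{00}\vol(\RP^d)>0
\qquad\text{and}\qquad
\frac{\#\Sigma_n-\E\,\#\Sigma_n}{\sqrt{\var(\#\Sigma_n)}}\to\mathcal N(0,1)\text{ in law}.
\]
\end{itemize}
\end{theorem}

For example, the number of real flexes of a random plane curve of degree $n$ is asymptotically normal, with mean and variance asymptotic to positive multiples of $n$. The same holds for the cusps of a Kostlan map with $d=k=2$.

Two cases are not covered. We do not prove a central limit theorem for $b_i(\Sigma_n)$ when $\Sigma_n$ has positive dimension. Our hypotheses also exclude fields whose $(r+1)$-jets satisfy a linear relation, such as monochromatic waves when $r\ge1$.

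\subsection{Related literature}
The density of umbilics of a Gaussian surface was computed by Berry and Hannay \cite{BH}, and Stecconi \cite{Ste} gave a Kac--Rice formula for general transverse intersections. Gass and Stecconi \cite{GS} and Ancona and Letendre \cite{AL} proved that zeros and critical points of smooth non-degenerate Gaussian fields have all moments. Their results include bounds under finite smoothness, which we do not pursue. The corresponding limit theorems are in \cite{AGLS}.

For level and excursion sets, Nazarov and Sodin \cite{NS} proved the law of large numbers for the number of components, and Beliaev, McAuley and Muirhead \cite{BMM} proved the central limit theorem. Hirsch and Lachi\`eze-Rey \cite{HL} proved central limit theorems for Betti numbers of excursion sets. Expected Betti numbers of zero sets are studied in \cite{GW,Wig}. All of these concern conditions on the values of the field, that is, $r=0$. We know of no earlier higher moment bound or central limit theorem for general singular loci.

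Our proofs use several known ideas. Bounding topology through polynomial approximation and the distance to degeneracy goes back to Yomdin \cite{Yom}. It was applied to Kostlan polynomials by Diatta and Lerario \cite{DL}, and to their singularities by Breiding, Keneshlou and Lerario \cite{BKL}. Lemma \ref{lem_small} is a quantitative Bulinskaya lemma, as in \cite{NS}. Section \ref{sec_clt} uses stabilization \cite{Pen}, with the Mayer--Vietoris argument of \cite{YSA} and a block approximation as in \cite{Tri}. Resampling the noise, counting unstable cubes, and proving positivity of the variance with a large shift all follow \cite{BMM}.

Three ingredients let us treat every $W$. The first is a codimension bound for non-transverse jets (Lemma \ref{lem_codim}). The second is a moment bound that grows more slowly than any power of the size of the field (Proposition \ref{prop_mom}). The third is the use of a polynomial shift in Section \ref{sec_pos}; a constant shift has no effect on cusps or umbilics.

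\subsection{Organization}
Section \ref{sec_pre} lists the geometric results that we quote. Sections \ref{sec_jets} and \ref{sec_mom} give the local estimates. Sections \ref{sec_cut}, \ref{sec_clt} and \ref{sec_pos} treat the mean, the fluctuations and the positivity of the constants for stationary fields. Section \ref{sec_kos} treats Kostlan maps, and the theorems are assembled in Section \ref{sec_proof}. Two computations are left to the Appendix.

\section{Preliminaries}\label{sec_pre}
We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and
\[
|f|_{s,K}=\sup_{x\in K}\Big(\sum_{|\alpha|\le s}|\partial^\alpha f(x)|^2\Big)^{1/2}.
\]
A semialgebraic set has \emph{complexity} at most $\kappa$ if it is a Boolean combination of at most $\kappa$ polynomial inequalities of degree at most $\kappa$. There is no restriction on the coefficients. Constants may always depend on $d,k,r$ and on the complexities of the sets involved. We use the following results.

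\begin{itemize}
\item[(S1)] A semialgebraic set has a finite Whitney stratification by smooth semialgebraic manifolds, compatible with any given finite family of semialgebraic subsets. It also has a finite partition into smooth semialgebraic cells, each mapped submersively onto such a cell by a given coordinate projection \cite[Chapters 2 and 9]{BCR}. The complexity of the strata, and of sets defined by first order formulas, is bounded in terms of the complexity of the data \cite{Ran,BCR}.
\item[(S2)] If $Z\subset\R^\nu$ is semialgebraic of codimension at least $c$, and $0<\varepsilon\le\rho$, then the $\varepsilon$-neighborhood of $Z$ meets each ball of radius $\rho$ in volume at most $C\varepsilon^c\rho^{\nu-c}$ \cite[Chapter 5]{YC}.
\item[(S3)] A subset of $\R^d$ defined by a Boolean combination of a bounded number of polynomial inequalities of degree at most $m$ has $b\le Cm^d$ \cite{GV}.
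\item[(S4)] The Mayer--Vietoris sequence is exact for a semialgebraic set covered by two relatively closed semialgebraic subsets, since such subsets are neighborhood deformation retracts \cite{DK}.
\item[(S5)] Let $B\subset B^+$ be concentric closed balls of radii $\rho$ and $\rho+1$. For smooth $f$ and integers $m,s\ge1$, there is a polynomial map $g$ of degree at most $m$ with $|f-g|_{r+1,B}\le C_{s,\rho}\,m^{-s}|f|_{s+r+1,B^+}$ \cite{BBL}.
\end{itemize}

Let $K\subset\R^d$ be compact and semialgebraic. A stratification of $K\times V_r$ as in (S1) is \emph{adapted} if $W\cap(K\times V_r)$ is a union of strata. A smooth section $X(x)=(x,u(x))$ of $J^r$, defined near $K$, is \emph{transverse} if at every $x\in K$ it is transverse in $J^r$ to the stratum containing $X(x)$. By Whitney's condition (a), this property is open in the $C^1$ topology.

\begin{lemma}[Thom's isotopy lemma]\label{lem_thom}
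Let $X_t=(1-t)X_0+tX_1$ be transverse for all $t\in[0,1]$. Then there is a homeomorphism of $K\times[0,1]$ that preserves $t$ and, for each stratum $S$, maps $X_0^{-1}(S)\times[0,1]$ onto $\{(x,t):X_t(x)\in S\}$.
\end{lemma}
\begin{proof}
Transversality holds for $t$ in an open interval $I\supset[0,1]$. The preimages of the strata form a Whitney stratification of $K\times I$. The projection to $I$ is proper, and it is a submersion on each stratum. Thom's first isotopy lemma \cite{Mat} gives the claim.
\end{proof}

\section{Non-transverse jets}\label{sec_jets}
Let $S\subset J^r$ be a smooth semialgebraic submanifold. Let $\D(S)\subset J^{r+1}$ be the semialgebraic set of jets $j^{r+1}f(x)$ such that $j^rf(x)\in S$ and $j^rf$ is not transverse to $S$ at $x$. The differential of $j^rf$ is not an arbitrary matrix: some of its entries coincide, and others are coordinates of $j^rf(x)$. Nevertheless, $\D(S)$ has the codimension one would expect for an arbitrary section.

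\begin{lemma}\label{lem_codim}
The set $\D(S)$ has codimension at least $d+1$ in $J^{r+1}$.
\end{lemma}
\begin{proof}
We use induction on $r$. Let $z=j^{r+1}f(x)$ and $\bar z=j^rf(x)$. The image of the differential of $j^rf$ at $x$ is spanned by
\[
v_j=\partial_{x_j}+\sum_{|\alpha|\le r}u_{\alpha+e_j}\cdot\partial_{u_\alpha},\qquad 1\le j\le d.
\]
Thus $z\in\D(S)$ if and only if $\bar z\in S$ and some non-zero covector $\lambda=\sum\lambda_j\,dx_j+\sum\lambda_\alpha\cdot du_\alpha$ annihilates $T_{\bar z}S$ and satisfies
\begin{equation}\label{eq_lambda}
\lambda(v_j)=0,\qquad 1\le j\le d.
\end{equation}
We distinguish two cases according to the symbol $s_\lambda(\eta)=\sum_{|\alpha|=r}\lambda_\alpha\eta^\alpha$.

\smallskip\noindent{\bf Step 1}. Suppose that $s_\lambda\ne0$. For fixed $\bar z$ and $\lambda$, \eqref{eq_lambda} is an affine system in the variables $(u_\gamma)_{|\gamma|=r+1}$. The coefficients of the $j$-th equation are those of the polynomial $\eta_js_\lambda(\eta)$. These $d$ polynomials are linearly independent, so the system has rank $d$. The pairs $(\bar z,[\lambda])$, with $[\lambda]$ a conormal line to $S$ at $\bar z$, form a set of dimension at most $\dim J^r-1$. Hence the corresponding jets $z$ form a set of dimension at most
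\[
(\dim J^r-1)+(\dim J^{r+1}-\dim J^r-d)=\dim J^{r+1}-d-1.
\]

\smallskip\noindent{\bf Step 2}. Suppose that $s_\lambda=0$. If $r=0$, then \eqref{eq_lambda} forces $\lambda=0$, so this case does not occur. If $r\ge1$, then $\lambda$ is the pull-back of a covector $\lambda'\neq0$ under the projection $\pi:J^r\to J^{r-1}$. Now \eqref{eq_lambda} says that $\lambda'$ annihilates the image of the differential of $j^{r-1}f$, which is a condition on $\bar z$ alone.

Let $S'\subset S$ be the semialgebraic set of those $\bar z$ for which such a $\lambda$ exists. By (S1), split $S'$ into cells $T$ that project submersively onto cells $\pi(T)$. If $\bar z\in T$, then $\lambda$ annihilates the tangent space of $T$, so $\lambda'$ annihilates that of $\pi(T)$. Hence $T\subset\D(\pi(T))$. By induction, $S'$ has codimension at least $d+1$ in $J^r$, and so does its preimage in $J^{r+1}$.
\end{proof}

Fix an adapted stratification of $K\times V_r$ of bounded complexity. Let $\D$ be the union of the sets $\D(S)$ over its strata, and let $\D_x\subset V_{r+1}$ be the fiber of $\D$ over $x$. Define
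\[
\delta_K(f)=\inf_{x\in K}\dist\big((\partial^\alpha f(x))_{|\alpha|\le r+1},\D_x\big).
\]
If $|f-g|_{r+1,K}<\delta_K(f)$, then the $r$-jets of all convex combinations of $f$ and $g$ are transverse. Lemma \ref{lem_thom} therefore gives
\begin{equation}\label{eq_stable}
|f-g|_{r+1,K}<\delta_K(f)\quad\Longrightarrow\quad\Sigma(f)\cap K\text{ is homeomorphic to }\Sigma(g)\cap K.
\end{equation}

Let $K\subset B\subset B^+$, with the balls as in (S5), and let $M\ge1$. We call a smooth random map $f$ \emph{$M$-regular} on $B^+$ if the vectors $(\partial^\alpha f(x))_{|\alpha|\le r+1}$, $x\in B^+$, have densities bounded by $C_0$, and
\[
\big\||f|_{s,B^+}\big\|_p\le C_{s,p}M\qquad\text{for all }s,p<\infty.
\]
In the next two results, constants may depend on $C_0$, $C_{s,p}$ and the radius of $B$. They do not depend on $M$, and they depend on $W$ and $K$ only through their complexities. Put $\nu=\dim J^{r+1}$.

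\begin{lemma}\label{lem_small}
If $f$ is $M$-regular, then
\begin{equation}\label{eq_small}
\PP(\delta_K(f)\le\varepsilon)\le CM^\nu\varepsilon^{1/2},\qquad 0<\varepsilon\le1.
\end{equation}
In particular, $j^rf$ is almost surely transverse. If $M=1$ and $g$ is any smooth random map, then
\begin{equation}\label{eq_unst}
\PP\big(|f-g|_{r+1,K}\ge\delta_K(f)\big)\le C\big(\E|f-g|_{r+1,K}\big)^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
Let $T=M\varepsilon^{-1/(2\nu)}$. By Markov's inequality, $\PP(|f|_{r+2,B^+}>T)\le C\varepsilon^{1/2}$.

Suppose that $|f|_{r+2,B^+}\le T$ and $\delta_K(f)\le\varepsilon$. Then there is a ball of radius $\varepsilon/T$ in $B^+$ on which $j^{r+1}f$ takes values in $U$, the intersection of the $C\varepsilon$-neighborhood of $\D$ with a fixed ball of radius $CT$. By Fubini's theorem, Lemma \ref{lem_codim} and (S2),
\[
\E\vol\{x\in B^+:j^{r+1}f(x)\in U\}\le C_0\vol(U)\le C\varepsilon^{d+1}T^{\nu-d-1}.
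\]
This event therefore has probability at most $C\varepsilon T^{\nu-1}\le CM^\nu\varepsilon^{1/2}$, which proves \eqref{eq_small}.

For \eqref{eq_unst}, we may assume that $\varepsilon^2:=\E|f-g|_{r+1,K}\in(0,1]$. We combine \eqref{eq_small} with $\PP(|f-g|_{r+1,K}\ge\varepsilon)\le\varepsilon$.
\end{proof}

\section{Local moments}\label{sec_mom}
\begin{prop}\label{prop_mom}
If $f$ is $M$-regular, then for all $p<\infty$ and $\gamma>0$,
\[
\|b(\Sigma(f)\cap K)\|_p\le C_{p,\gamma}M^\gamma.
\]
\end{prop}
\begin{proof}
The quantity $b(\Sigma(f)\cap K)$ is locally constant on the open set of maps with transverse jet, so it is measurable. Let $g$ be the approximation of degree $m$ given by (S5). The set $\Sigma(g)\cap K$ is defined by a bounded number of polynomials of degree at most $Cm$. By (S3), its total Betti number is at most $C_1m^d$, with $C_1$ independent of $s$. By \eqref{eq_stable} and \eqref{eq_small},
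\begin{align*}
\PP\big(b(\Sigma(f)\cap K)>C_1m^d\big)
&\le\PP\big(\delta_K(f)\le m^{-s/2}\big)+\PP\big(C_s|f|_{s+r+1,B^+}\ge m^{s/2}\big)\\
&\le C_sM^\nu m^{-s/4}.
\end{align*}
Take $s>8d\max(\nu/\gamma,p)$. For $m\ge M^{\gamma/d}$, the last bound is at most $C_sm^{-s/8}$. Summing over $m$ gives the claim.
\end{proof}

The same approximation justifies our use of Mayer--Vietoris sequences. Let $K_1,\dots,K_l$ be compact semialgebraic sets with union $K$, and choose the stratification compatible with all the sets $K_j\times V_r$. Almost surely $\delta_K(f)>0$. Then (S5) and Lemma \ref{lem_thom} give a homeomorphism of $K$ that preserves each $K_j$ and maps $\Sigma(f)\cap K$ onto a semialgebraic set. So (S4) applies to unions of the sets $\Sigma(f)\cap K_j$. We say that $\Sigma(f)$ is \emph{tame} for the family $(K_j)$.

\section{Cubical decompositions and the mean}\label{sec_cut}
In Sections \ref{sec_cut}--\ref{sec_pos}, $F$ is the field \eqref{eq_F} and $W\subset V_r$. The spectral density of $F$ is positive definite near the origin, so all its jets are non-degenerate. Hence $F$ is $1$-regular on balls of a fixed radius, uniformly in the center.

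We use closed unit lattice cubes $Q$ and their closed faces $\tau$. For a set $\Sigma$, let
\[
c_\tau(\Sigma)=\sum_{\tau'\subset\tau}b(\Sigma\cap\tau'),
\]
where the sum runs over all faces of $\tau$, including $\tau$ itself. We write $c_\tau(f)=c_\tau(\Sigma(f))$. By Proposition \ref{prop_mom}, $\|c_Q(F)\|_p\le C_p$.

\begin{lemma}\label{lem_cut}
Let $A'\subset A$ be finite cubical complexes of dimension at most $d$, and let $\Sigma$ be tame for their faces. Then
\[
|b_i(\Sigma\cap A)-b_i(\Sigma\cap A')|\le C\sum_{\tau\subset A,\ \tau\not\subset A'}c_\tau(\Sigma).
\]
\end{lemma}
\begin{proof}
Attach the missing faces in order of increasing dimension. By Mayer--Vietoris, attaching $\tau$ changes $b_i$ by at most $b(\Sigma\cap\tau)+b(\Sigma\cap\partial\tau)$. By induction on the dimension, the lemma applies to $\emptyset\subset\partial\tau$ and gives $b(\Sigma\cap\partial\tau)\le Cc_\tau(\Sigma)$.
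\end{proof}

Fix $a\in\R^{d+1}$ and set
\[
H_A(f)=\sum_i a_i\,b_i(\Sigma(f)\cap A),\qquad H_A=H_A(F).
\]
Suppose that $A$ is tiled by lattice boxes $A_1,\dots,A_N$ of side $L$. Removing the outer layer of unit cubes from each box leaves disjoint compact sets, over which Betti numbers add. Lemma \ref{lem_cut} therefore gives
\begin{equation}\label{eq_add}
\Big\|H_A-\sum_{j}H_{A_j}\Big\|_p\le C_pNL^{d-1}.
\end{equation}

\begin{prop}\label{prop_mean}
There is a vector $\mu$ with $\E\,\mathbf b_R=\mu R^d+O(R^{d-1})$. Moreover, uniformly over parallelepipeds $\Pi$ of bounded diameter,
\begin{equation}\label{eq_par}
\E\, b_i(\Sigma(F)\cap L\Pi)=\mu_i\vol(L\Pi)+O(L^{d-1/2}).
\end{equation}
\end{prop}
\begin{proof}
Let $e(R)=R^{-d}\E\,\mathbf b_R$. By \eqref{eq_add} and stationarity, $|e(RL)-e(L)|\le C/L$. Hence $|e(R)-e(L)|\le C/R+C/L$, which proves the first claim.

For the second, let $\ell=\lfloor\sqrt L\rfloor$, and let $A'$ be the union of the boxes of the grid $\ell\Z^d$ that lie in $L\Pi$. Let $A$ be the union of the unit cubes that meet $L\Pi$. Only $O(L^{d-1}\ell)$ of these are not in $A'$. Apply Lemma \ref{lem_cut} to the set $\Sigma(F)\cap L\Pi$, and Proposition \ref{prop_mom} to the sets $\tau\cap L\Pi$, which have bounded complexity. We find that replacing $L\Pi$ by $A'$ changes the mean by $O(L^{d-1}\ell)$. By \eqref{eq_add} and the first claim, the mean for $A'$ is $\mu_i\vol(A')+O(L^d/\ell)$.
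\end{proof}

To compare two fields on many cubes at once, fix a Whitney stratification of $V_r$ compatible with $W$, and take its product with the open faces of the lattice. This gives adapted stratifications over all finite complexes simultaneously. We call $Q$ \emph{unstable} for $(f,g)$ if $|f-g|_{r+1,Q}\ge\delta_Q(f)$.

Let $A$ be a finite union of unit cubes. Apply \eqref{eq_stable} to the union $A'$ of its stable cubes, and then apply Lemma \ref{lem_cut}. When both loci are tame, we obtain
\begin{equation}\label{eq_change}
|H_A(f)-H_A(g)|\le C\sum_{Q\subset A\text{ unstable}}\big(c_Q(f)+c_Q(g)\big).
\end{equation}

\section{Gaussian fluctuations}\label{sec_clt}
For $z\in\Z^d$, let $F^z$ be the field obtained by resampling $\xi$ on $z+[0,1]^d$. For a function $U$ of the noise, let $\Delta_zU$ be its original value minus its value after this resampling. Along an enumeration of $\Z^d$, the martingale differences of $U$ are conditional expectations of the $\Delta_zU$. Burkholder's inequality thus gives
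\begin{equation}\label{eq_es}
\|U-\E U\|_p^2\le C_p\sum_z\|\Delta_zU\|_p^2,\qquad p\ge2.
\end{equation}

Since $q$ is Schwartz, Sobolev embedding shows that $\E|F-F^z|_{r+1,Q}$ decays faster than any power of $\dist(z,Q)$. Let $Y_{z,Q}$ be the contribution of $Q$ to the right side of \eqref{eq_change} for the pair $(F,F^z)$. By \eqref{eq_unst}, Proposition \ref{prop_mom} and H\"older's inequality, for all $p$ and $s$,
\begin{equation}\label{eq_Y}
|\Delta_zH_A|\le\sum_{Q\subset A}Y_{z,Q},\qquad\|Y_{z,Q}\|_p\le C_{p,s}(1+\dist(z,Q))^{-s}.
\end{equation}

\begin{lemma}\label{lem_stab}
Almost surely, there are a finite union of cubes $A_0$ and a number $\Delta^\infty$ such that $\Delta_0H_A=\Delta^\infty$ for every finite union of cubes $A\supset A_0$.
\end{lemma}
\begin{proof}
By \eqref{eq_unst} and the Borel--Cantelli lemma, only finitely many cubes are unstable for $(F,F^0)$. Let $B$ be a lattice box that contains them in its interior $B^\circ$. Put $F_t=(1-t)F+tF^0$. For $A\supset B$, define
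\[
\mathbf S=\{(x,t):x\in\Sigma(F_t)\cap\partial B\},\qquad
\mathbf Y_A=\{(x,t):x\in\Sigma(F_t)\cap(A\setminus B^\circ)\},
\]
where $t\in[0,1]$. By Lemma \ref{lem_thom}, the inclusions of the slices $t=0$ and $t=1$ into these two spaces are homotopy equivalences. Write $\mathsf H_i$ for homology, and let
\[
N_i(A)=\ker\big(\mathsf H_i(\mathbf S)\to\mathsf H_i(\mathbf Y_A)\big).
\]
These subspaces of a finite dimensional space increase with $A$. Choose $A_0$ for which the sum of their dimensions is maximal. Then $N_i(A)=N_i(A_0)$ for all $A\supset A_0$.

For $t\in\{0,1\}$, let $G_i^t\subset\mathsf H_i(\mathbf S)$ correspond to the kernel of $\mathsf H_i(\Sigma(F_t)\cap\partial B)\to\mathsf H_i(\Sigma(F_t)\cap B)$. The Mayer--Vietoris sequence gives
\begin{align*}
b_i(\Sigma(F_t)\cap A)={}&b_i(\Sigma(F_t)\cap B)+b_i(\mathbf Y_A)-b_i(\mathbf S)\\
&+\dim\big(G^t_i\cap N_i(A)\big)+\dim\big(G^t_{i-1}\cap N_{i-1}(A)\big).
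\end{align*}
The difference between $t=0$ and $t=1$ thus depends on $A$ only through the spaces $N_j(A)$.
\end{proof}

\begin{prop}\label{prop_clt}
There is $\sigma(a)\ge0$ such that $R^{-d/2}(H_{\Lambda_R}-\E H_{\Lambda_R})\to\mathcal N(0,\sigma(a)^2)$, in law and with all moments.
\end{prop}
\begin{proof}
\noindent{\bf Step 1}. Let $A_1,\dots,A_N$ be the $N=\lfloor R/L\rfloor^d$ boxes of the grid $L\Z^d$ contained in $\Lambda_R$, and let $U=H_{\Lambda_R}-\sum_jH_{A_j}$. We show that
\begin{equation}\label{eq_block}
\lim_{L\to\infty}\limsup_{R\to\infty}R^{-d}\var U=0.
\end{equation}
By Lemma \ref{lem_stab}, \eqref{eq_Y} and dominated convergence,
\[
\varepsilon(\ell):=\Big\|\sup_{A\supset[-\ell,\ell]^d}|\Delta_0H_A-\Delta^\infty|\Big\|_2+\sum_{Q\not\subset[-\ell,\ell]^d}\|Y_{0,Q}\|_2\longrightarrow0\qquad(\ell\to\infty).
\]
Suppose that $z+[-\ell,\ell]^d\subset A_j$. The first term of $\varepsilon(\ell)$ controls $\Delta_z(H_{\Lambda_R}-H_{A_j})$, and the second controls the contribution of the other boxes. Hence $\|\Delta_zU\|_2\le2\varepsilon(\ell)$.

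There are at most $C(\ell/L+L/R)R^d$ other lattice points in $\Lambda_R$, and $\|\Delta_zU\|_2\le C$ for each of them. By \eqref{eq_Y}, the points outside $\Lambda_R$ contribute $O(R^{d-1})$ to \eqref{eq_es}. So the upper limit in \eqref{eq_block} is at most $C\varepsilon(\ell)^2+C\ell/L$. Take $\ell=\lfloor\sqrt L\rfloor$.

\smallskip\noindent{\bf Step 2}. Fix $L$. Let $H^m_j$ be the conditional expectation of $H_{A_j}$ given the noise in the unit cubes within distance $m$ of $A_j$, and put $U_j=H_{A_j}-H_j^m$. Then
\[
\|\Delta_zU_j\|_2\le2\min\big(\|\Delta_zH_{A_j}\|_2,\|U_j\|_2\big).
\]
By \eqref{eq_Y} and martingale convergence, $\theta_m:=\sum_z\|\Delta_zU_1\|_2\to0$ as $m\to\infty$. By \eqref{eq_es} and stationarity,
\begin{equation}\label{eq_mdep}
\var\sum_jU_j\le C\sum_z\Big(\sum_j\|\Delta_zU_j\|_2\Big)^2\le CN\theta_m^2.
\end{equation}

\smallskip\noindent{\bf Step 3}. The array $(H_j^m)_j$ is stationary, square integrable and finitely dependent. Its centered sum, divided by $R^{d/2}$, therefore converges to a possibly degenerate normal law, with convergence of the variances. By \eqref{eq_block} and \eqref{eq_mdep}, these sums approximate $R^{-d/2}(H_{\Lambda_R}-\E H_{\Lambda_R})$ in $L^2$ to any given accuracy, for all large $R$. This gives convergence of the variance and convergence in law to a normal variable. By \eqref{eq_es} and \eqref{eq_Y}, the normalized variables are bounded in every $L^p$, so all moments converge.
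\end{proof}

\section{Positivity of the constants}\label{sec_pos}
Since $\int q$ is invertible, convolution with $q$ is a bijection on the space of polynomial maps of degree at most any given bound. We use this to build a shift that removes almost all the topology from a large box.

\begin{lemma}\label{lem_shift}
For each large perfect square $L$ there is $w\in L^2(\R^d,\R^k)$, supported in $\Lambda_L$, such that $h=q*w$ satisfies
\[
\E\big[H_A(F)-H_A(F+h)\big]=(a\cdot\mu)L^d+O(L^{d-1/4}),
\]
uniformly over finite unions of cubes $A\supset\Lambda_L$.
\end{lemma}
\begin{proof}
\noindent{\bf Step 1}. Let $K=[\sqrt L,L-\sqrt L]^d$. Choose an adapted stratification over $K$ with complexity independent of $L$, and let $\D$ be its set of non-transverse jets. Let $\mathcal P$ be the space of polynomial maps of degree at most $r+1$, with the Euclidean norm of the coefficients.

The map $(x,g)\mapsto j^{r+1}g(x)$ is a polynomial bijection from $\R^d\times\mathcal P$ to $J^{r+1}$. Let $Z\subset\mathcal P$ be the projection of the preimage of $\D$. By Lemma \ref{lem_codim}, $\dim Z\le\dim\D\le\dim\mathcal P-1$, and $Z$ has bounded complexity. By (S2), there is $g\in\mathcal P$ with
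\[
|g|\le CL^{r+3},\qquad\dist(g,Z)\ge L^{r+3}.
\]
If the derivatives of an element of $\mathcal P$ at some point of $K$ are bounded by $L$, then its norm is at most $CL^{r+2}$. Hence $\delta_K(g)\ge L$ for large $L$.

\smallskip\noindent{\bf Step 2}. Let $\tilde g\in\mathcal P$ solve $q*\tilde g=g$, and set $w=\tilde g\,1_{\Lambda_L}$. Then $|w|\le CL^{2r+4}$, so $F+h$ is $L^{2r+4}$-regular on balls of fixed radius. Proposition \ref{prop_mom}, with a small $\gamma$, gives
\begin{equation}\label{eq_cshift}
\|c_Q(F+h)\|_2\le CL^{1/4}\qquad\text{for every }Q.
\end{equation}
Since $q$ is Schwartz, we have $|h-g|_{r+1,K}\le1$ for large $L$. For the same reason, for every $s$,
\begin{equation}\label{eq_tail}
|h|_{r+1,Q}\le C_s\dist(Q,\Lambda_L)^{-s}\qquad\text{if }\dist(Q,\Lambda_L)\ge\sqrt L.
\end{equation}

\smallskip\noindent{\bf Step 3}. Let $A'$ be the union of the cubes of $A$ at distance at least $\sqrt L$ from $\Lambda_L$. Only $O(L^{d-1/2})$ cubes of $A$ lie in neither $K$ nor $A'$. By Lemma \ref{lem_cut} and \eqref{eq_cshift},
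\[
\E|H_A(f)-H_K(f)-H_{A'}(f)|\le CL^{d-1/4},\qquad f\in\{F,F+h\}.
\]
By \eqref{eq_change}, \eqref{eq_unst}, \eqref{eq_cshift} and \eqref{eq_tail}, we have $\E|H_{A'}(F)-H_{A'}(F+h)|\le C$. By Proposition \ref{prop_mean}, $\E H_K(F)=(a\cdot\mu)L^d+O(L^{d-1/2})$.

It remains to bound $H_K(F+h)$. If $|F|_{r+1,K}<L-1$, then \eqref{eq_stable} gives $H_K(F+h)=H_K(g)$, which is bounded by (S3). The complementary event has probability smaller than any power of $1/L$, while $\|H_K(F+h)\|_2\le CL^{d+1/4}$. Hence $\E|H_K(F+h)|\le C$.
\end{proof}

\begin{prop}\label{prop_var}
If $a\cdot\mu\ne0$, then $\sigma(a)>0$.
\end{prop}
\begin{proof}
Fix $L$ so large that the expectation in Lemma \ref{lem_shift} has absolute value at least $1$. Let $w_j$ be the translates of $w$ to the $\lfloor R/L\rfloor^d$ boxes of the grid $L\Z^d$ in $\Lambda_R$. The variables
\[
\rho_j=\exp\big(\langle\xi,w_j\rangle-\tfrac12\|w\|_{L^2}^2\big)-1
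\]
are independent and centered, with variance $v=\exp(\|w\|_{L^2}^2)-1$. By the Cameron--Martin formula and stationarity,
\[
|\E[\rho_jH_{\Lambda_R}]|=|\E H_{\Lambda_R}(F+q*w_j)-\E H_{\Lambda_R}(F)|\ge1.
\]
Bessel's inequality gives $\var H_{\Lambda_R}\ge\lfloor R/L\rfloor^d/v$.
\end{proof}

\begin{prop}\label{prop_mu}
If, with positive probability, $\Sigma(F)$ has a bounded path component with $b_i>0$, then $\mu_i>0$. If $W$ has codimension $d$, then $\Sigma(F)$ is almost surely locally finite and $\mu_0>0$.
\end{prop}
\begin{proof}
By stationarity, for some $L$ such a component lies in the interior of $\Lambda_L$ with probability $p_0>0$. Components in the interiors of different boxes of the grid $L\Z^d$ are distinct, so $\mu_i\ge p_0L^{-d}$.

Let $W$ have codimension $d$. By transversality and tameness, the intersection of $\Sigma(F)$ with a box is almost surely homeomorphic to a countable semialgebraic set, and so is finite. It remains to see that $\Sigma(F)$ is non-empty with positive probability.

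Let $S\subset\R^d\times W$ be a smooth semialgebraic manifold of codimension $d$. By Lemma \ref{lem_codim}, its preimage in $J^{r+1}$ is not contained in $\D(S)$. So there is $g\in\mathcal P$ whose $r$-jet meets $S$ transversally at some point $x$. Every map that is sufficiently $C^{r+1}$-close to $g$ near $x$ has a non-empty singular locus. Near $x$, the map $g$ is the limit, as $T\to\infty$, of the Cameron--Martin shifts $q*(\tilde g\,1_{[-T,T]^d})$, where $q*\tilde g=g$. Hence $g$ lies in the support of the law of $F$ there.
\end{proof}

\section{Kostlan maps}\label{sec_kos}
In this section $F$ is the Bargmann--Fock field, and $M_n$ denotes $\RP^d$ with distances multiplied by $\sqrt n$. By Lemma \ref{lem_loc} in the Appendix, Lemma \ref{lem_small} and Proposition \ref{prop_mom} apply to $\Sigma_n$ in the charts \eqref{eq_chart}, with constants independent of $n$.

\begin{prop}\label{prop_kos1}
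We have $b_i(\Sigma_n)/\vol(M_n)\to\mu_i$ in every $L^p$.
\end{prop}
\begin{proof}
Fix $L$ and put $T=L\lceil\sqrt n/L\rceil$. Divide $\partial[-T,T]^{d+1}$ into unit cubes, grouped into blocks of side $L$, and project to $\RP^d$. This gives a cubical complex on $M_n$ with $O(n^{d/2})$ cells. In the charts, these cells are polytopes of bounded diameter.

The set $\Sigma_n$ is semialgebraic, so Lemma \ref{lem_cut} applies. It shows that $b_i(\Sigma_n)/\vol(M_n)$ is bounded in every $L^p$. As in \eqref{eq_add}, it also shows that
\[
\Big\|b_i(\Sigma_n)-\sum_{\text{blocks }A}b_i(\Sigma_n\cap A)\Big\|_2\le\frac{C\vol(M_n)}{L}\qquad\text{for large }n.
\]
Choose one block for each $n$, and view it in a chart centered at one of its points. Along a subsequence, its parametrization converges smoothly to an affine parametrization of $L\Pi$, where $\Pi$ is a non-degenerate parallelepiped of bounded diameter. By Lemma \ref{lem_loc} and \eqref{eq_par},
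\[
\limsup_{n\to\infty}\max_A\big|\E\, b_i(\Sigma_n\cap A)-\mu_i\vol(A)\big|\le CL^{d-1/2}.
\]
By Lemma \ref{lem_ned}, the covariance of the terms of two blocks tends to zero with their distance, uniformly in $n$. The variance of the sum is therefore $o(\vol(M_n)^2)$. Hence
\[
\limsup_{n\to\infty}\big\|b_i(\Sigma_n)/\vol(M_n)-\mu_i\big\|_2\le CL^{-1/2}.
\]
Letting $L\to\infty$ gives convergence in $L^2$. The moment bounds extend it to every $L^p$.
\end{proof}

\begin{prop}\label{prop_kos2}
Let $W$ have codimension $d$. Then $(\#\Sigma_n-\E\,\#\Sigma_n)/\vol(M_n)^{1/2}$ converges in law to $\mathcal N(0,\Gamma_{00})$, and its variance converges to $\Gamma_{00}$.
\end{prop}
\begin{proof}
By transversality, $\Sigma_n$ is almost surely finite for large $n$. For $x\in M_n$, let $B_x$ be the closed unit ball around $x$, and let $X_x=\#(\Sigma_n\cap B_x)/\vol(B_x)$. Then $\#\Sigma_n=\int_{M_n}X_x\,dx$.

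Let $X_x^\ell$ be the approximation of $X_x$ given by Lemma \ref{lem_ned}. Taking $\ell$ to be a small multiple of $\dist(x,y)$, we get
\begin{equation}\label{eq_cov}
|\cov(X_x,X_y)|\le C_s(1+\dist(x,y))^{-s}\qquad\text{for all }s.
\end{equation}

\smallskip\noindent{\bf Step 1}. Define $X^F_y$, $y\in\R^d$, in the same way for $F$. Rotation invariance, Lemma \ref{lem_loc}, \eqref{eq_cov} and dominated convergence give
\[
\frac{\var(\#\Sigma_n)}{\vol(M_n)}\longrightarrow\int_{\R^d}\cov(X^F_0,X^F_y)\,dy
=\lim_{R\to\infty}R^{-d}\var\int_{\Lambda_R}X_y^F\,dy.
\]
To identify the limit, write
\[
\#(\Sigma(F)\cap\Lambda_R)-\int_{\Lambda_R}X_y^F\,dy
=\int_{\R^d}\Big(\frac{\#(\Sigma(F)\cap\Lambda_R\cap B_y)}{\vol(B_y)}-1_{\Lambda_R}(y)X_y^F\Big)\,dy.
\]
The integrand vanishes unless $\dist(y,\partial\Lambda_R)\le1$. By Lemma \ref{lem_ned}, it satisfies a bound like \eqref{eq_cov}. The integral thus has variance $O(R^{d-1})$, and the limit above equals $\Gamma_{00}$.

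\smallskip\noindent{\bf Step 2}. Let $U_x=X_x-X_x^\ell$. We have $\|U_x\|_2\le C_s\ell^{-s}$. For $t\ge\ell$, the variable $U_x$ is within $C_st^{-s}$ of $X^t_x-X^\ell_x$ in $L^2$. Hence $|\cov(U_x,U_y)|\le C_s(\ell+\dist(x,y))^{-s}$, and
\[
\var\int_{M_n}U_x\,dx\le C\ell^{-1}\vol(M_n).
\]
For fixed $\ell$, split $\int X_x^\ell\,dx$ over the cells of the complex used in Proposition \ref{prop_kos1}. The $O(\vol(M_n))$ terms have bounded third moments and a dependency graph of bounded degree. For large $\ell$, the variance of their sum is at least $\frac12\Gamma_{00}\vol(M_n)$ for all large $n$. Here $\Gamma_{00}>0$ by Propositions \ref{prop_var} and \ref{prop_mu}. A sum with these properties is asymptotically normal \cite[Theorem 2.7]{CS}. We conclude by letting $\ell\to\infty$.
\end{proof}

\section{Proofs of the theorems}\label{sec_proof}
The first claim of Theorem \ref{th_mom} is Proposition \ref{prop_mom}. For the second, transversality shows that $\Sigma(f)\cap K$ is almost surely a finite union of manifolds of dimension at most $d-c$. By Crofton's formula, its measure is a constant times $\int b_0(\Sigma(f)\cap K\cap\Pi)\,d\Pi$. The integral runs over the affine $c$-planes $\Pi$ that meet $K$, which form a set of finite measure. The sets $K\cap\Pi$ have bounded complexity, so Proposition \ref{prop_mom} and Minkowski's inequality give the claim.

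Part (i) of Theorem \ref{th_clt} is Proposition \ref{prop_mean}. Being a limit of quadratic forms, $\sigma(a)^2$ equals $a^t\Gamma a$ for some matrix $\Gamma$. Part (ii) then follows from Proposition \ref{prop_clt} and the Cram\'er--Wold theorem. Parts (iii) and (iv) follow from Propositions \ref{prop_var} and \ref{prop_mu}.

Theorem \ref{th_kos} follows from Propositions \ref{prop_kos1} and \ref{prop_kos2}, since $\vol(M_n)=n^{d/2}\vol(\RP^d)$. \qed

\section{Appendix}
\subsection{The local limit of Kostlan maps}
Fix a chart $\phi=\phi_{x,E}$, let $f_n=P\circ\phi$, and let $F$ be the Bargmann--Fock field.

\begin{lemma}\label{lem_loc}
On each fixed ball and for large $n$, the maps $f_n$ are $1$-regular with constants independent of $n$. Moreover, $\phi^{-1}(\Sigma_n)=(j^rf_n)^{-1}(W_n)$ for sets $W_n\subset J^r$ of bounded complexity.

Let $K\subset\R^d$ be compact and semialgebraic, and let $\psi_n$ be maps converging to the identity in $C^\infty$ near $K$, with $\psi_n(K)$ semialgebraic of bounded complexity. Then
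\[
b_i\big(\phi^{-1}(\Sigma_n)\cap\psi_n(K)\big)\to b_i(\Sigma(F)\cap K)
\]
in law and with all moments, jointly for finitely many choices of $K$ and $\psi_n$.
\end{lemma}
\begin{proof}
Each component of $f_n$ has covariance
\[
\frac{(1+y\cdot y'/n)^n}{(1+|y|^2/n)^{n/2}(1+|y'|^2/n)^{n/2}},
\]
which converges to $e^{-|y-y'|^2/2}$, locally uniformly with all derivatives. This gives the regularity, and shows that $f_n\to F$ in law in $C^\infty_{\mathrm{loc}}$.

Let $E(y)$ be the frame at $\phi(y)$ obtained from the coordinate frame by the Gram--Schmidt process. The transition map $y'\mapsto\phi^{-1}\circ\phi_{\phi(y),E(y)}(y')$ is semialgebraic in $(y,y')$, with bounded complexity, and converges smoothly to $y+y'$. By the chain rule, the $r$-jet that defines $\Sigma_n$ at $\phi(y)$ is
\[
u_n(y)=G_n(y)\,(\partial^\alpha f_n(y))_{|\alpha|\le r},
\]
where the matrices $G_n(y)$ are semialgebraic in $y$ with bounded complexity, and $G_n\to\mathrm{Id}$ in $C^\infty_{\mathrm{loc}}$. We take $W_n=\{(y,u):G_n(y)u\in W\}$.

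By Skorokhod's theorem, we may assume that $f_n\to F$ almost surely. Then the sections $y\mapsto(y,u_n(\psi_n(y)))$ converge smoothly near $K$ to $j^rF$, which is almost surely transverse. By Lemma \ref{lem_thom}, the Betti numbers agree for large $n$. Proposition \ref{prop_mom} gives the convergence of moments.
\end{proof}

\subsection{Approximation with finite range}
\begin{lemma}\label{lem_ned}
Let $K\subset M_n$ be compact, of bounded diameter, and of bounded complexity in a chart centered at one of its points. Let $X=b_i(\Sigma_n\cap K)$. There are $\sigma$-algebras $\mathcal F_{K,\ell}$, increasing in $\ell\ge1$, such that $X^\ell=\E[X\mid\mathcal F_{K,\ell}]$ satisfies
\[
\|X-X^\ell\|_2\le C_s\ell^{-s}\qquad\text{for all }s,
\]
uniformly for large $n$. Two families of such $\sigma$-algebras are independent if the unions of their sets $K$ are at distance at least $C\ell$. The same holds for $F$ on $\R^d$.
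\end{lemma}
\begin{proof}
Let $\omega$ be the uniform probability measure on $S^{2d+1}\subset\mathbb C^{d+1}$. For $x,x'\in S^d$, we have
\[
\binom{n+d}{d}\int(x\cdot\zeta)^n\,\overline{(x'\cdot\zeta)^n}\,d\omega(\zeta)=(x\cdot x')^n.
\]
So, with a standard $\mathbb C^k$-valued white noise $\xi$ on $(S^{2d+1},\omega)$, we may write
\[
P(x)=\sqrt2\,\binom{n+d}{d}^{1/2}\,\mathrm{Re}\int(x\cdot\zeta)^n\,\xi(d\zeta).
\]
Put $t(x,\zeta)=n(1-|x\cdot\zeta|^2)$. Define $P_\ell$ by inserting the factor $\chi(t/\ell^2)$ in the integral, where $\chi$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Let $\mathcal F_{K,\ell}$ be generated by the noise on the set of $\zeta$ such that $t(x,\zeta)\le\ell^2$ for some $x$ within distance $1$ of $K$. The independence claim holds because $(1-|x\cdot\zeta|^2)^{1/2}$ is the chordal distance between $x$ and $\zeta$ in $\mathbb{CP}^d$.

In the chart, let $v(y)=\phi(y)\cdot\zeta$. Since $\partial_j\phi\perp\phi$, we have $|\partial_jv|\le C\sqrt t/n$. Also $|\partial^\alpha v|\le C_\alpha/n$ for $|\alpha|\ge2$. For $n\ge2|\alpha|$, it follows that
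\[
\big|\partial^\alpha\big[(1-\chi(t/\ell^2))\,v^n\big]\big|\le C_\alpha(1+t)^{|\alpha|}e^{-t/4}\,1_{t\ge\ell^2/2}.
\]
Moreover, $\omega\{t\le t_0\}=(t_0/n)^d$ for $0\le t_0\le n$. So each derivative of $(P-P_\ell)\circ\phi$ has variance at most $C_\alpha e^{-\ell^2/8}$. By Sobolev embedding,
\[
\E\,|(P-P_\ell)\circ\phi|_{r+1,\phi^{-1}(K)}\le Ce^{-\ell^2/16}.
\]
Let $X'$ be the value of $X$ after resampling the noise outside the set that generates $\mathcal F_{K,\ell}$. This resampling leaves $P_\ell$ unchanged near $K$. By \eqref{eq_stable} and \eqref{eq_unst}, $\PP(X\ne X')\le Ce^{-\ell^2/64}$. Since $\|X-X^\ell\|_2\le\|X-X'\|_2$, the claim follows from Proposition \ref{prop_mom} and H\"older's inequality. For $F$, truncate the kernel $q$ smoothly at radius $\ell$ and argue in the same way.
\end{proof}

\end{document}
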